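\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title{The Existence Theorem for Partial Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We show that a non-constant difference polynomial in any number of commuting operators has a zero in a difference field, provided that the operators extend to commuting operators on the algebraic closure of the ground field. This condition is necessary for all such polynomials to have zeros. The result was known for one operator (Cohn, 1948) and for two operators (Bentsen, 1971). Our proof prolongs algebraically closed kernels along HNN-extensions, and it applies to actions of all residually poly-$\Zz$ groups.
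\end{abstract}
\maketitle

\section{Introduction}
In this paper, we prove the existence theorem for algebraic difference equations in an arbitrary number of operators. Let $K$ be a field with commuting endomorphisms $\sigma_1,\ldots,\sigma_m$, and let $f$ be a non-constant polynomial over $K$ in some unknowns and their transforms. The question is whether $f$ has a zero in a larger field on which the $\sigma_i$ still act and commute. For $m=1$, the answer is always positive by a fundamental theorem of Cohn \cite{Co1,Co2}. For $m=2$, it can be negative even for a quadratic equation without transforms (Example \ref{exbad}). Bentsen \cite{Be} found examples of this kind, and he proved that the answer is positive for $m=2$ whenever the operators extend to commuting operators on the algebraic closure of $K$. Both theorems are presented in \cite[Chapter 7]{Le}. As far as we know, the case of $m\geqslant 3$ has remained open since Bentsen's work.

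Our aim is to settle this problem for all $m$ and in all characteristics. There is no model companion to work in: Hrushovski showed that it does not exist for two commuting automorphisms (see \cite{Ki}), and Yanagawa \cite{Ya} recently extended this to actions of every group containing $\Zz^2$. So the solution has to be built directly.

The plan of the construction comes from the paper of Beyarslan and Kowalski \cite{BK1}. They decompose the acting group using Bass-Serre theory, encode a finite part of an action by a \emph{kernel}, and prolong the kernel by fiber products. The main task is to find a condition which the prolongation inherits, so that the process can be repeated. Kernels themselves go back to Cohn, and Bentsen used them in the partial case. The delicate point of this method is that a fiber product of irreducible varieties may be reducible, and a group may preserve none of its components. The companionability theorem of \cite{BK1} was in fact later corrected in \cite{BK2}. We use the method of \cite{BK1}, but none of its results.

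We avoid reducibility by taking fiber products over algebraically closed fields only. We then have to extend a group action to the algebraic closure of a fiber product, and for groups such as $\Zz^2$ an action need not extend to the algebraic closure. To deal with this, we introduce \emph{closable} extensions, for which the action can be extended after any base change and with prescribed values on certain subfields. We show that closability is inherited by prolongations. This allows an induction on the number of operators, arranged like the Magnus-Moldavanskii proof of the Freiheitssatz for one-relator groups \cite[Section IV.5]{LS}. The tool which replaces irreducibility arguments is higher amalgamation of algebraically closed fields (see \cite[Chapter XII]{Sh}, \cite{CH}, \cite{Hr}).

Our results are the following.
\begin{itemize}
\item All non-constant difference polynomials over $(K,\sigma_1,\ldots,\sigma_m)$ have zeros in difference field extensions if and only if the $\sigma_i$ extend to commuting endomorphisms of the algebraic closure of $K$ (Theorem \ref{thmcomm}).
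\item If the $\sigma_i$ are automorphisms and $f$ is irreducible, then the zero can be chosen so that it satisfies no equation with a smaller support (Corollary \ref{corpoly}). For $m=1$, this is Cohn's statement about the effective order.
\item The existence theorem holds for actions of any residually poly-$\Zz$ group, and the zero can be found in an algebraically closed field (Theorem \ref{mainthm}).
\end{itemize}

Here is the plan of the paper. Section \ref{seczeros} describes the kind of zeros we look for. Section \ref{secclos} introduces closable extensions and shows that free extensions are closable. In Section \ref{secker}, we prove the Prolongation Lemma and deduce the main results. In Section \ref{seclast}, we discuss for which other groups the existence theorem can hold.

\section{Zeros of $G$-polynomials}\label{seczeros}
In this section, we fix the notation and define \emph{general zeros}, which play the role of generic points of a hypersurface.

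\subsection{Notation}
Let $G$ be a group. A \emph{$G$-field} is a field with an action of $G$ by automorphisms. We call it \emph{closed} if the underlying field is algebraically closed. We write $\ol{F}$ for the algebraic closure of a field $F$, taken inside an ambient algebraically closed field whenever there is one. Products of fields are composita. For fields, ``independent'' means algebraically independent. Over an algebraically closed field, this is the same as linearly disjoint.

Let $K$ be a $G$-field and $y=(y_1,\ldots,y_n)$. The ring $K\{y\}$ of \emph{$G$-polynomials} is the polynomial ring over $K$ in the \emph{symbols} $gy_i$, where $g\in G$ and $i\leqslant n$. The group $G$ acts both on the coefficients and on the symbols. For $f\in K\{y\}$, we denote by $[f]$ the ideal generated by all the polynomials $gf$, and we set
$$\supp_i(f):=\{g\in G\ |\ gy_i\text{ occurs in }f\}.$$
We say that \emph{$y_i$ occurs in $f$} if this set is non-empty.

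For a tuple $a$ in a $G$-field extension of $K$, the \emph{value} of $gy_i$ at $a$ is $g(a_i)$. The values generate a $G$-field $K\langle a\rangle$, and the $G$-polynomials vanishing at $a$ form a prime ideal $I(a/K)$. The tuple $a$ is \emph{$G$-independent} over $K$ if $I(a/K)=0$.

\begin{example}\label{exbad}
Let $\Zz^2=\langle\sigma_1,\sigma_2\rangle$ act on $\Cc(z)$ over $\Cc$ by $\sigma_1(z)=-z$ and $\sigma_2(z)=1/z$. Suppose that $a^2=z$ in some $\Zz^2$-field extension. Then $\sigma_1(a)=\pm ia$ and $\sigma_2(a)=\pm 1/a$. For every choice of signs, we get $\sigma_1\sigma_2(a)=-\sigma_2\sigma_1(a)$. Hence $y^2-z$ has no zero.
\end{example}

A group is \emph{poly-$\Zz$} if it has a finite subnormal series with infinite cyclic factors. Such groups are left-orderable, and they are closed under subgroups and finite products. Therefore, a \emph{residually} poly-$\Zz$ group is left-orderable, and each of its finite subsets maps injectively to a poly-$\Zz$ quotient. Examples include $\Zz^m$, free groups, and all finitely generated residually torsion-free nilpotent groups.

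\subsection{General zeros}
\begin{definition}
Let $f\in K\{y\}$ be irreducible. A zero $a$ of $f$ in a $G$-field extension of $K$ is \emph{general} if:
\begin{enumerate}
\item[(G1)] $I(a/K)$ is minimal among the prime ideals containing $[f]$;
\item[(G2)] every polynomial over $K$ in the symbols of $f$ which vanishes at $a$ is a multiple of $f$.
\end{enumerate}
\end{definition}
If $f$ has $k$ symbols, then (G2) says that their values have transcendence degree $k-1$ over $K$. A general zero of $f$ is also a general zero of each $gf$.

\begin{lemma}\label{peel}
Let $a$ be a general zero of $f$, and let $U$ be a set of symbols. Suppose that for each finite non-empty $S\subseteq G$, some symbol outside $U$ occurs in $gf$ for exactly one $g\in S$. Then no non-zero element of $K[U]$ vanishes at $a$.
\end{lemma}
\begin{proof}
Assume that $0\neq q\in K[U]$ and $q(a)=0$. By (G1), there are $e\geqslant 1$ and $s\in K\{y\}$ with $s(a)\neq 0$ and $sq^e\in[f]$. So $sq^e\in(g_1f,\ldots,g_kf)$ for some distinct $g_1,\ldots,g_k\in G$. Applying the assumption repeatedly, we can order these elements and find symbols $v_1,\ldots,v_k\notin U$ such that $v_j$ occurs in $g_jf$, but not in $g_lf$ for $l<j$. Let $c_j$ be the leading coefficient of $g_jf$ with respect to $v_j$. By (G2), we have $c_j(a)\neq 0$.

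Let $R_0$ be the polynomial ring over $K$ in all the symbols other than $v_1,\ldots,v_k$, and define
$$R_j:=R_{j-1}[c_j^{-1}][v_j]/(g_jf).$$
Each $R_j$ is free over $R_{j-1}[c_j^{-1}]$, so $R_k$ is flat over the domain $R_0$. Since $0\neq q\in R_0$, multiplication by $q$ is injective on $R_k$. Hence $s=0$ in $R_k$. But evaluation at $a$ factors through $R_k$, so $s(a)=0$, a contradiction.
\end{proof}

\begin{cor}\label{frei}
Let $a$ be a general zero of $f$, and suppose that $y_i$ occurs in $f$.
\begin{enumerate}
\item If $G$ is left-orderable, then $(a_j)_{j\neq i}$ is $G$-independent over $K$.
\item If $G=\Zz^m$ and $0\neq q\in I(a/K)$, then the convex hull of $\supp_i(q)$ contains a translate of $\supp_i(f)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $P:=\supp_i(f)$, and let $S\subseteq G$ be finite and non-empty.

For $(1)$, the largest element of $SP$ in a left order lies in $gP$ for exactly one $g\in S$. So Lemma \ref{peel} applies to the set of all symbols $gy_j$ with $j\neq i$.

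For $(2)$, suppose that $\conv(\supp_i(q))$ contains no translate of $P$. Then some vertex of $\conv(S+P)$ lies outside $\conv(\supp_i(q))$. A vertex of a Minkowski sum has only one representation as a sum. So Lemma \ref{peel} applies to the set of symbols of $q$, and we get $q(a)\neq 0$.
\end{proof}

The next result reduces everything to one unknown over a closed field.
\begin{lemma}\label{descent}
Let $x$ be a (possibly empty) tuple of unknowns, and let $f\in K\{x,y\}$ be irreducible, where $y$ is a single unknown occurring in $f$. Let $b$ be $G$-independent over $K$, and let $M$ be a closed $G$-field algebraic over $K\langle b\rangle$. Suppose that $a$ is a general zero over $M$ of an irreducible factor $f_1\in M\{y\}$ of $f(b,y)$. Then $(b,a)$ is a general zero of $f$ over $K$.
\end{lemma}
\begin{proof}
By Gauss's lemma, $f(b,y)$ is irreducible over $K\langle b\rangle$. Its irreducible factors over $M$ are therefore conjugate, and each of them involves all the $y$-symbols of $f$. Assume that there are $k$ such symbols. Their values have transcendence degree $k-1$ over $M$. The values of the $x$-symbols lie in $M$ and are algebraically independent over $K$. This gives (G2).

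Let $\fq$ be a prime ideal of $M\{y\}$ with $[f(b,y)]\subseteq\fq\subseteq I(a/M)$. For each $g\in G$, the ideal $\fq$ contains an irreducible factor of $g(f(b,y))$. This factor vanishes at $a$, so it is a multiple of $gf_1$ by (G2) for $f_1$. Hence $[f_1]\subseteq\fq$, and $\fq=I(a/M)$ by (G1) for $f_1$. Thus $I(a/M)$ is minimal over $[f(b,y)]$. The map $K\{x,y\}\to M\{y\}$ sending $x$ to $b$ is flat, so (G1) for $f$ follows from going-down.
\end{proof}

\section{Closable extensions}\label{secclos}
In this section, we isolate the property which will be carried through the induction, and we verify it for purely transcendental extensions.

\subsection{Gluing}
Suppose that fields $P,Q$ are linearly disjoint over $R$, and that $P',Q'$ are linearly disjoint over $R'$. Two isomorphisms $P\to P'$ and $Q\to Q'$ which restrict to the same isomorphism $R\to R'$ have a unique common extension $PQ\to P'Q'$. We say that they \emph{glue}. In particular, actions of a group on $P$ and on $Q$ glue if they preserve $R$ and agree on it.

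All the linear disjointness we need comes from the following lemma. Its proof is the standard specialization argument behind higher amalgamation over models of a stable theory \cite[Chapter XII]{Sh}.

\begin{lemma}\label{disj}
Let $k$ be algebraically closed, and let $U,W\supseteq k$ be independent over $k$. Let $(U_\alpha)_\alpha$ be a family of fields between $k$ and $U$. Let $R$ be a field between $k$ and $\ol{U}$ which contains each $\ol{U_\alpha}$. Then $\ol{U}$ is linearly disjoint from $RW\prod_\alpha\ol{U_\alpha W}$ over $R$.
\end{lemma}
\begin{proof}
Assume that $\sum_j u_jd_j=0$, where $u_j\in\ol{U}$, $d_j\in RW\prod_\alpha\ol{U_\alpha W}$ and $d_1\neq 0$. After clearing denominators, we have $d_j=P_j(w,e)$, where the $P_j$ are polynomials over $R$, $w$ is a tuple from $W$, and each coordinate $e_\nu$ of $e$ belongs to some $\ol{U_{\alpha_\nu}W}$. Enlarging $w$, we may choose polynomials $Q_\nu$ over $U_{\alpha_\nu}$ such that $e_\nu$ is a root of the non-zero polynomial $Q_\nu(w,Z)$.

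Consider the following condition on a tuple $w'$: the polynomials $Q_\nu(w',Z)$ are non-zero, and they have roots $e'_\nu$ such that
$$\sum_j u_jP_j(w',e')=0,\qquad P_1(w',e')\neq 0.$$
By Chevalley's theorem, this condition is constructible over $\ol{U}$, and it holds for $w$. The locus of $w$ over $\ol{U}$ is defined over $k$, and its $k$-points are dense in it. Hence the condition holds for some $w'$ from $k$. Then $e'_\nu\in\ol{U_{\alpha_\nu}}\subseteq R$, so the $u_j$ are linearly dependent over $R$.
\end{proof}

\subsection{Lifting problems}
\begin{definition}\label{defclos}
Let $K\subseteq L$ be $G$-fields, where $K$ is closed.
\begin{enumerate}
\item A \emph{lifting problem} for $L/K$ consists of:
\begin{itemize}
\item a closed $G$-field $C\supseteq K$, placed so that $L$ and $C$ are independent over $K$;
\item a (possibly empty) family $\cA$ of closed $G$-subfields of $C$ containing $K$;
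\item an action of $G$, extending the actions on $L$ and $C$, on the field
$$D:=LC\prod_{A\in\cA}\ol{LA}\ \subseteq\ \ol{LC}.$$
\end{itemize}
\item A \emph{solution} is an extension of this action to $\ol{LC}$.
\item The extension $L/K$ is \emph{closable} if every lifting problem for it has a solution.
\end{enumerate}
\end{definition}

\begin{remark}\label{remclos}
Suppose that $L/K$ is closable. Taking $C=K$ and $\cA=\emptyset$, we see that the action extends to $\ol{L}$. For any such extension of the action, $\ol{L}/K$ is closable as well. Indeed, a lifting problem for $\ol{L}/K$ with the family $\cA$ is a lifting problem for $L/K$ with the family $\cA\cup\{K\}$.
\end{remark}
The extension $K/K$ is clearly closable, and the extension $\Cc(z)/\Cc$ from Example \ref{exbad} is not.

\subsection{Free extensions}
We call $L/K$ \emph{free} if $L=K(X)$, where $X$ is algebraically independent over $K$ and $G$ permutes $X$ freely. The extension generated by a $G$-independent tuple is free.

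\begin{prop}\label{free}
Let $G$ be torsion-free, $K$ be closed and $L/K$ be free. Then every lifting problem for $L/K$ has a solution. Moreover, any two solutions are conjugate by an element of $\aut(\ol{LC}/D)$.
\end{prop}
\begin{proof}
For a finite set $T\subseteq X$ and for $n\geqslant 0$, we define
$$\Omega_T:=\ol{C(T)},\qquad B_T:=C(T)\prod_{A\in\cA}\ol{A(T)}\prod_{T'\subsetneq T}\Omega_{T'},\qquad D_n:=D\prod_{|T|\leqslant n}\Omega_T.$$
Then $D_0=D$ and $\bigcup_nD_n=\ol{LC}$. If $|T|=n\geqslant 1$, then $B_T\subseteq D_{n-1}$, and $\Omega_T$ is an algebraic closure of $B_T$.

We apply Lemma \ref{disj} to $k=K$, $U=C(T)$, $W=K(X\setminus T)$ and $R=B_T$. As the fields $U_\alpha$, we take $A(T)$ for $A\in\cA$ and $C(T')$ for $T'\subsetneq T$. We obtain:
\begin{equation}\label{eqfree}
\Omega_T\text{ is linearly disjoint from }D\prod_{T'\not\supseteq T}\Omega_{T'}\text{ over }B_T.
\end{equation}
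Suppose that we are given an automorphism $\gamma$ of $D_{n-1}$, a permutation $\pi$ of the $n$-element subsets of $X$ with $\gamma(B_T)=B_{\pi T}$, and isomorphisms $\Omega_T\to\Omega_{\pi T}$ extending $\gamma|_{B_T}$. By \eqref{eqfree}, we can glue these isomorphisms to $\gamma$ one at a time. So together they define an automorphism of $D_n$.

The stabilizer of a finite non-empty subset of $X$ is finite, hence trivial. Thus $G$ acts freely on the $n$-element subsets of $X$. Below, $T$ ranges over a set of representatives of the orbits.

For the existence, assume that the action has been extended to $D_{n-1}$. Each $g\in G$ maps $B_T$ onto $B_{gT}$. We extend this map to an isomorphism $\lambda_{g,T}:\Omega_T\to\Omega_{gT}$, taking the identity for $g=1$. For $g,h\in G$, we let $g$ act on $\Omega_{hT}$ as $\lambda_{gh,T}\lambda_{h,T}^{-1}$. These maps glue to an action of $G$ on $D_n$.

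For the moreover part, let $g\mapsto g'$ and $g\mapsto g''$ be two solutions. Assume that $\varphi\in\aut(D_{n-1}/D)$ satisfies $\varphi g'=g''\varphi$ on $D_{n-1}$ for all $g$. The map $\varphi$ preserves $B_T$, so $\varphi|_{B_T}$ extends to an automorphism $\varphi_T$ of $\Omega_T$. The automorphism $\varphi_{gT}:=g''\varphi_T(g')^{-1}$ of $\Omega_{gT}$ agrees with $\varphi$ on $B_{gT}$. After gluing, we get an extension of $\varphi$ to $D_n$ which still conjugates the first action to the second. It remains to start from the identity on $D_0$ and take the union.
\end{proof}

\begin{cor}\label{twist}
In the situation of Proposition \ref{free}, fix a solution and an automorphism $\theta$ of $G$. Let $\Omega'$ be a closed $G$-field, and let $\tau_0:D\to\Omega'$ be a field embedding with $\tau_0g=\theta(g)\tau_0$ for all $g\in G$. Then $\tau_0$ extends to an embedding $\tau:\ol{LC}\to\Omega'$ with $\tau g=\theta(g)\tau$ for all $g\in G$.
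\end{cor}
\begin{proof}
Extend $\tau_0$ to a field embedding $\tau_1$ of $\ol{LC}$. Its image is $\ol{\tau_0(D)}$, which is $G$-invariant. The formula $g\mapsto\tau_1^{-1}\theta(g)\tau_1$ defines a second solution. So there is $\varphi\in\aut(\ol{LC}/D)$ with $\varphi g=\tau_1^{-1}\theta(g)\tau_1\varphi$ for all $g$, and we take $\tau:=\tau_1\varphi$.
\end{proof}

\section{Kernels and the existence theorem}\label{secker}
In this section, we show that closability survives an HNN-extension of the acting group, and then we construct general zeros by induction.

\subsection{Closed kernels}\label{seckerdef}
We fix a group $G=N\rtimes\langle t\rangle$, where $t$ has infinite order, and we write $\theta(h):=tht^{-1}$ for $h\in N$. Thus $G$ is an HNN-extension of $N$ whose Bass-Serre tree is a line. We also fix a closed $G$-field $K$.

\begin{definition}
A \emph{closed kernel} $(E,V,\tau)$ over $K$ is a tower of closed $N$-fields $K\subseteq E\subseteq V$ with a field embedding $\tau:E\to V$ such that $\tau|_K=t$ and $\tau h=\theta(h)\tau$ for all $h\in N$.
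\end{definition}

To prolong such a kernel, we put a copy of $V$ at each vertex of the line and a copy of $E$ at each edge. For $n\in\Zz$, let $\iota_n:V\to V_n$ be an isomorphism of fields, and let $E_n:=\iota_n(E)$. We make $V_n$ an $N$-field extension of $K$ by the rules
$$h\,\iota_n(v):=\iota_n\left(\theta^{-n}(h)v\right),\qquad K\ni c\mapsto\iota_n(t^{-n}c).$$
We embed $E_{n+1}$ into $V_n$ by $\iota_{n+1}(e)\mapsto\iota_n(\tau e)$. This embedding is $K$-linear and $N$-equivariant. Since the fields $E_n$ are algebraically closed, each of the rings
$$V_{-n}\otimes_{E_{-n+1}}V_{-n+1}\otimes\cdots\otimes_{E_n}V_n$$
is a domain. Let $L$ be the fraction field of their union. The group $N$ acts on $L$ diagonally, and we let $t$ act by $\iota_n(v)\mapsto\iota_{n+1}(v)$. Then $L$ is a $G$-field extension of $K$. After identifying $V$ with $V_0$, we have $t|_E=\tau$, $V_n=t^nV$ and $E_n=t^nE$. Moreover,
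\begin{equation}\label{markov}
\prod_{l<n}V_l\ \text{ and }\ \prod_{l\geqslant n}V_l\ \text{ are independent over }E_n.
\end{equation}
We call $L$ the \emph{prolongation} of $(E,V,\tau)$. It is the analogue, for fields, of the iterated fiber product from \cite[Section 2]{BK1}.

\subsection{The Prolongation Lemma}
\begin{prop}[Prolongation Lemma]\label{prol}
Let $N$ be torsion-free, and let $(E,V,\tau)$ be a closed kernel over $K$. Assume that $E$ is algebraic over a free $N$-extension of $K$, and that $V/E$ is closable as an extension of $N$-fields. Then the prolongation $L$ is closable over $K$ as an extension of $G$-fields.
\end{prop}
\begin{proof}
Fix a lifting problem for $L/K$, with the data $C,\cA,D$. For a field $F$ between $K$ and $L$, we set
$$\wh{F}:=\ol{FC},\qquad D(F):=FC\prod_{A\in\cA}\ol{FA}.$$
So $D=D(L)$, and we need to extend the action to $\wh{L}$. The map $t$ sends $D(F)$ onto $D(tF)$. If $F$ is $N$-invariant, then so is $D(F)$.

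Let $k,F,W$ be subfields of $L$, where $k\supseteq K$ is algebraically closed and $F,W\supseteq k$ are independent over $k$. Since $C$ is independent from $L$ over $K$, the fields $FC$ and $W$ are independent over $k$. We apply Lemma \ref{disj} to $U=FC$ and the fields $FA$, first without and then with one more field $F'C$, where $k\subseteq F'\subseteq F$. This gives:
\begin{enumerate}
\item[(a)] $\wh{F}$ is linearly disjoint from $D(FW)$ over $D(F)$;
\item[(b)] $\wh{F}$ is linearly disjoint from $D(FW)\wh{F'W}$ over $D(F)\wh{F'}$.
\end{enumerate}

We define $L_0:=E$ and $L_n:=V_0\cdots V_{n-1}$ for $n\geqslant 1$. For each $n\geqslant 0$, we have
$$L_{n+1}=L_nV_n=(tL_n)V_0.$$
By \eqref{markov}, the first two factors are independent over $E_n$, and the last two are independent over $E_1$.

For each $n\geqslant 1$, we will construct:
\begin{itemize}
\item an action of $N$ on $\wh{L_n}$ extending the action on $D(L_n)$;
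\item an isomorphism $\tau_n:\wh{L_{n-1}}\to\wh{tL_{n-1}}$ extending $t|_{D(L_{n-1})}$, such that $\tau_nh=\theta(h)\tau_n$ for all $h\in N$.
\end{itemize}
The data for $n+1$ will extend the data for $n$. Note that $\wh{L_{n-1}}$ and $\wh{tL_{n-1}}$ are automatically $N$-invariant subfields of $\wh{L_n}$. So these data form a closed kernel over $C$.

\smallskip
\noindent\emph{Step 1: the first kernel.} Let $K(X)$ be a free $N$-extension over which $E$ is algebraic. The action of $N$ on $D(E)$ is a lifting problem for $K(X)/K$, with the family $\cA\cup\{K\}$. By Proposition \ref{free}, it extends to $\wh{E}$. By (a) for $k=F=E$ and $W=V$, the actions on $\wh{E}$ and on $D(V)$ glue.

The resulting action on $\wh{E}D(V)$ is a lifting problem for $V/E$, given by the closed field $\wh{E}$ and its subfields $\ol{EA}$ for $A\in\cA$. Hence it extends to $\wh{V}=\wh{L_1}$. Finally, Corollary \ref{twist} applied to $t:D(E)\to\wh{V}$ provides $\tau_1$.

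\smallskip
\noindent\emph{Step 2: from $n$ to $n+1$.} By (a), the field $\wh{L_{n-1}}$ is linearly disjoint from $D(L_n)$ over $D(L_{n-1})$. The same holds with $tL_{n-1},tL_n$ in place of $L_{n-1},L_n$. So $\tau_n$ and $t|_{D(L_n)}$ glue, and we extend the result to an isomorphism of algebraic closures
$$\tau_{n+1}:\wh{L_n}\to\wh{tL_n}.$$
We let $h\in N$ act on $\wh{tL_n}$ as $\tau_{n+1}\theta^{-1}(h)\tau_{n+1}^{-1}$. This agrees with the given action on $D(tL_n)$, and with the action already constructed on $\wh{tL_{n-1}}\subseteq\wh{L_n}$.

Now $N$ acts on each of the three fields $\wh{L_n}$, $D(L_{n+1})$ and $\wh{tL_n}$. The first two actions glue by (a) for $F=L_n$, $W=V_n$ and $k=E_n$. For the third one, we use (b) with
$$F=tL_n,\qquad F'=tL_{n-1},\qquad W=V_0,\qquad k=E_1.$$
Here $FW=L_{n+1}$ and $F'W=L_n$. So $\wh{tL_n}$ is linearly disjoint from $D(L_{n+1})\wh{L_n}$ over $D(tL_n)\wh{tL_{n-1}}$, and we have just seen that the actions agree on this last field. Therefore, $N$ acts on
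$$D':=D(L_{n+1})\,\wh{L_n}\,\wh{tL_n}.$$

The key point is that this is again a lifting problem. We set
$$C':=\wh{L_n},\qquad \cA':=\left\{\ol{L_nA}\ |\ A\in\cA\right\}\cup\left\{\wh{tL_{n-1}}\right\}.$$
The members of $\cA'$ are closed $N$-subfields of $C'$ containing $E_n$, and $V_n$ is independent from $C'$ over $E_n$. Since $L_nV_n=L_{n+1}$ and $(tL_{n-1})V_n=tL_n$, we have
$$D'=V_nC'\prod_{A'\in\cA'}\ol{V_nA'}.$$
The extension $V_n/E_n$ is $V/E$ twisted by an automorphism of $N$, so it is closable. Hence the action extends to $\ol{V_nC'}=\wh{L_{n+1}}$. The equality $\tau_{n+1}h=\theta(h)\tau_{n+1}$ holds by construction.

\smallskip
\noindent\emph{Step 3: the limit.} Let $L_\infty:=\bigcup_nL_n$. We have obtained an action of $N$ on $\wh{L_\infty}$ and an isomorphism $\tau_\infty:\wh{L_\infty}\to\wh{tL_\infty}$. They extend the given maps on $D(L_\infty)$, and they satisfy $\tau_\infty h=\theta(h)\tau_\infty$.

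By (a) for $F=L_\infty$, $W=\prod_{l<0}V_l$ and $k=E$, the field $\wh{L_\infty}$ is linearly disjoint from $D$ over $D(L_\infty)$. The same holds for $tL_\infty$. So $\tau_\infty$ and $t|_D$ glue, and they extend to an automorphism $\tilde t$ of $\wh{L}$.

The field $\wh{L}$ is the increasing union of the fields $\tilde t^{-n}(\wh{L_\infty})=\wh{t^{-n}L_\infty}$. We let $h\in N$ act on the $n$-th of them as $\tilde t^{-n}\theta^n(h)\tilde t^{n}$. These definitions are compatible, they extend the action on $D$, and we have $\tilde th\tilde t^{-1}=\theta(h)$. This is a solution of the lifting problem.
\end{proof}

\subsection{General case}
We can now run the induction. For a single unknown, we write $\supp(f)$ for the support.

\begin{prop}\label{onevar}
Let $G$ be left-orderable, and let $N_0$ be a normal subgroup such that $G/N_0$ is poly-$\Zz$. Let $K$ be a closed $G$-field. Let $f\in K\{y\}$ be an irreducible $G$-polynomial in one unknown such that $\supp(f)$ maps injectively to $G/N_0$. Then $f$ has a general zero in a closed $G$-field which is closable over $K$.
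\end{prop}
\begin{proof}
We use induction on the length of a series of $G/N_0$ with infinite cyclic factors. If $G=N_0$, then $f$ has only one symbol. So $f$ is linear, and its zero in $K$ is general.

Otherwise, we have $G=N\rtimes\langle t\rangle$, where $N\supseteq N_0$ and $N/N_0$ has a shorter series. We set $y_l:=t^ly$, so each symbol has a unique form $hy_l$ with $h\in N$ and $l\in\Zz$. After replacing $f$ by a suitable $t^lf$, we can regard $f$ as an irreducible $N$-polynomial in $y_0,\ldots,y_r$, in which both $y_0$ and $y_r$ occur. We allow $r=0$.

\smallskip
\noindent\emph{The kernel.} By Proposition \ref{free}, there is a closed $N$-field $E$ which is algebraic over $K\langle b_0,\ldots,b_{r-1}\rangle$, where $(b_0,\ldots,b_{r-1})$ is $N$-independent over $K$. Let $f_1\in E\{y_r\}$ be an irreducible factor of $f(b_0,\ldots,b_{r-1},y_r)$. Its support maps injectively to $N/N_0$. By the inductive assumption, $f_1$ has a general zero $b_r$ in a closed $N$-field $V$ which is closable over $E$.

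By Lemma \ref{descent}, the tuple $b:=(b_0,\ldots,b_r)$ is a general zero of the $N$-polynomial $f$ over $K$. Since $y_0$ occurs in $f$, Corollary \ref{frei}(1) shows that $(b_1,\ldots,b_r)$ is $N$-independent over $K$. So there is an embedding
$$\tau_0:K\langle b_0,\ldots,b_{r-1}\rangle\to V,\qquad \tau_0|_K=t,\qquad \tau_0(hb_l)=\theta(h)b_{l+1}.$$
It satisfies $\tau_0h=\theta(h)\tau_0$. By Corollary \ref{twist} (for $C=K$ and $\cA=\emptyset$), it extends to an embedding $\tau:E\to V$ such that $(E,V,\tau)$ is a closed kernel.

Let $L$ be the prolongation of this kernel, and let $a:=b_0$. Then $t^la=b_l$ for $0\leqslant l\leqslant r$. Hence $a$ is a zero of the $G$-polynomial $f$, and it satisfies (G2). By Proposition \ref{prol} and Remark \ref{remclos}, the action extends to $\ol{L}$, and $\ol{L}/K$ is closable.

\smallskip
\noindent\emph{The condition (G1).} Let $\fp:=I(a/K)$, and let $\fq$ be a prime ideal with $[f]\subseteq\fq\subseteq\fp$. For $n\in\Zz$, we define
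$$Y_n:=\{hy_l\ |\ h\in N,\ n\leqslant l\leqslant n+r\}.$$
Since $b$ is general, $\fp\cap K[Y_0]$ is minimal over the ideal generated by the polynomials $hf$ for $h\in N$. After applying $t^n$, we see that $\fp$ and $\fq$ have the same intersection with each ring $K[Y_n]$.

Fix $s\geqslant 0$, and let $Y:=Y_{-s}\cup\dots\cup Y_s$. Working modulo $\fp$, we choose a transcendence basis $Z_{-s}\subseteq Y_{-s}$ of $Y_{-s}$ over $K$. For $-s<n\leqslant s$, we choose a transcendence basis $Z_n\subseteq Y_n$ of $Y_n$ over $K(Y_{n-1}\cap Y_n)$. The values of $Y_n$ lie in $V_n$, and $E_n$ is algebraic over the field generated over $K$ by the values of $Y_{n-1}\cap Y_n$. So by \eqref{markov}, the set $Z:=\bigcup_nZ_n$ is algebraically independent over $K$ modulo $\fp$.

Since $\fp$ and $\fq$ agree on each $K[Y_n]$, the domain $K[Y]/(\fq\cap K[Y])$ is algebraic over $K[Z]$. Every non-zero ideal of this domain therefore meets $K[Z]\setminus\{0\}$. The image of $\fp\cap K[Y]$ does not, so it is zero. As $s$ was arbitrary, we get $\fp=\fq$.
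\end{proof}

\begin{theorem}\label{mainthm}
Let $G$ be a residually poly-$\Zz$ group, and let $K$ be a $G$-field such that the action extends to $\ol{K}$. Then every irreducible $f\in K\{y_1,\ldots,y_n\}$ has a general zero in an algebraically closed $G$-field extension of $K$.
\end{theorem}
\begin{proof}
We may assume that $y_n$ occurs in $f$. We fix an extension of the action to $\ol{K}$. By Proposition \ref{free} over $\ol{K}$, there is a closed $G$-field $M$ algebraic over $K\langle b\rangle$, where $b=(b_1,\ldots,b_{n-1})$ is $G$-independent over $K$. Let $f_1\in M\{y_n\}$ be an irreducible factor of $f(b,y_n)$. Its support maps injectively to some poly-$\Zz$ quotient of $G$. By Proposition \ref{onevar}, the polynomial $f_1$ has a general zero $a$ in a closed $G$-field extension of $M$. By Lemma \ref{descent}, the tuple $(b,a)$ is a general zero of $f$.
\end{proof}

Since the zero is found in a closed field, the theorem can be applied repeatedly. Taking unions of chains, we get the following.
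\begin{cor}
If $G$ is residually poly-$\Zz$, then every closed $G$-field embeds into a closed $G$-field $\Omega$ such that each non-constant $G$-polynomial over $\Omega$ has a zero in $\Omega$.
\end{cor}

\subsection{Commuting operators}
We return to the setting of the Introduction. A \emph{difference field} is now a field with $m$ commuting endomorphisms, which need not be onto.

\begin{theorem}\label{thmcomm}
For any $m\geqslant 1$ and any difference field $(K,\sigma_1,\ldots,\sigma_m)$, the following are equivalent.
\begin{enumerate}
\item Every non-constant difference polynomial over $K$ has a zero in a difference field extension of $K$.
\item The maps $\sigma_1,\ldots,\sigma_m$ extend to commuting endomorphisms of $\ol{K}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume $(2)$. The direct limit of copies of $\ol{K}$ along the map $\sigma_1\cdots\sigma_m$ is a closed $\Zz^m$-field $K^*$ extending $K$. Given a non-constant difference polynomial over $K$, we apply Theorem \ref{mainthm} to one of its irreducible factors over $K^*$.

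Assume $(1)$, and let $K^s$ be the separable closure of $K$. The extensions of $\sigma_i$ to endomorphisms of $K^s$ form a compact space $X_i$ in the topology of pointwise convergence. Let $F\subseteq K^s$ be a finite Galois extension of $K$. By $(1)$, the minimal polynomial of a primitive element of $F$ has a zero in a difference field extension $L$ of $K$. The elements of $L$ which are separably algebraic over $K$ form a difference subfield. We identify it with a subfield of $K^s$, which then contains $F$, and we extend its operators arbitrarily to $K^s$.

This shows that the closed subset of $X_1\times\dots\times X_m$ consisting of the tuples which commute on $F$ is non-empty. By compactness, some tuple commutes on all of $K^s$. It extends uniquely to a commuting tuple of endomorphisms of $\ol{K}$.
\end{proof}

Theorem \ref{mainthm} and Corollary \ref{frei} also tell us which other equations the zero can satisfy.
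\begin{cor}\label{corpoly}
Let $K$ be a $\Zz^m$-field such that the action extends to $\ol{K}$, and let $f\in K\{y_1,\ldots,y_n\}$ be irreducible. Then $f$ has a zero $a$ in an algebraically closed $\Zz^m$-field extension of $K$ with the following property. If $0\neq q\in K\{y_1,\ldots,y_n\}$ vanishes at $a$ and $y_i$ occurs in $f$, then the convex hull of $\supp_i(q)$ contains a translate of $\supp_i(f)$.
\end{cor}

\section{Going further}\label{seclast}
Let us say that $G$ has the \emph{existence property} if every non-constant $G$-polynomial over a closed $G$-field has a zero in a $G$-field extension. In this section, we discuss which groups have this property.

\subsection{Necessary conditions}
\begin{prop}\label{nec}
If $G$ has the existence property, then $G$ is torsion-free, and the group algebra $k[G]$ has no zero divisors for any field $k$.
\end{prop}
\begin{proof}
Suppose that $g\in G$ has finite order $n>1$. Over $\Cc$ with the trivial action, a zero $a$ of $gy-y-1$ would satisfy $a=g^n(a)=a+n$. Hence $G$ is torsion-free.

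Suppose that $uv=0$ for non-zero $u,v\in k[G]$. We may assume that $k$ is algebraically closed, and we give it the trivial action. By Proposition \ref{free}, some closed $G$-field extension of $k$ contains an element $c$ which is $G$-independent over $k$. A zero $a$ of the linear $G$-polynomial $v\cdot y-c$ would give $u\cdot c=uv\cdot a=0$, a contradiction.
\end{proof}
A finitely generated, torsion-free, virtually free group is free \cite{St}. So among the groups considered in \cite{BK1}, exactly the free ones have the existence property.

\subsection{Arbitrary groups}
Suppose that each finitely generated subgroup of $G$ has the existence property. The existence of a $G$-field extension of $K$ with a zero of $f$ is the consistency of a first-order theory, and each finite part of this theory mentions only finitely many elements of $G$. By compactness, $G$ has the existence property. Thus Theorem \ref{mainthm} also covers all torsion-free nilpotent groups, for example $\mathbb{Q}^m$.

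For equations over groups, the arguments of Magnus were extended to all locally indicable groups by Brodskii and by Howie (see \cite{Ho}). This suggests the following.
\begin{conjecture}
Every locally indicable group has the existence property.
\end{conjecture}
Our proof does not reach this far. In a general locally indicable group, one has to pass to the subgroup generated by the support of $f$, and we do not know whether closability is preserved when an extension is induced from an arbitrary subgroup.

\end{document}
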